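\documentclass[12pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\gaW}{\gamma_\A^{\mathrm{W}}}
\newcommand{\res}[1]{\langle #1\rangle}

\title{Irrationality of finite Euler constants\\ and finite Hurwitz zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
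\maketitle

\begin{abstract}
We study the Hurwitz zeta values at rational points in the ring of integers modulo infinitely large primes. In weight one they are shifts of the finite Euler constant given by the Wilson quotient. We prove that, in every weight, all but finitely many of them are irrational. In weight one we also prove that every non-integral shift changes the finite Euler constant by an irrational element. The first result comes from a linear independence theorem for multiple harmonic sums, which at quadratic irrational points gives algebraic independence.
\end{abstract}

\section{Introduction}

Euler's constant $\gamma$ belongs to a family. For $\alpha>-1$ the Hurwitz zeta function has the expansion
\[
\sum_{n=1}^\infty\frac1{(n+\alpha)^s}=\frac1{s-1}+\gamma(\alpha)+O(s-1),\qquad \gamma(\alpha)=-\psi(\alpha+1),
\]
where $\psi=\Gamma'/\Gamma$, and $\gamma(0)=\gamma$. The family is better understood than its most famous member. Baker's theorem implies that $\gamma(\alpha)-\gamma$ is transcendental for every non-integral rational $\alpha$ (see \cite{Bun,MS07}), and Murty and Saradha \cite{MS10} showed that at most one of the closely related Euler--Lehmer constants is algebraic.

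We consider this family, and its counterparts of higher weight, in the $\Q$-algebra
\[
\A\coloneqq\Bigl(\prod_p\Z/p\Z\Bigr)\Big/\Bigl(\bigoplus_p\Z/p\Z\Bigr)
\]
of Kaneko and Zagier \cite{KZ}. An element of $\A$ is called \emph{irrational} if it is not in the diagonal copy of $\Q$. The role of $\zeta(k)$ is played here by $Z_\A(k)\coloneqq(B_{p-k}/k\bmod p)_p$, and that of $\log x$ by the Fermat quotient $\log_\A(x)\coloneqq((x^{p-1}-1)/p\bmod p)_p$. Kaneko, Matsusaka and Seki \cite{KMS} proposed
\[
\gaW\coloneqq(W_p\bmod p)_p,\qquad W_p\coloneqq\frac{(p-1)!+1}{p},
\]
for the role of $\gamma$. They compared it with several other candidates, and left open whether it is zero.

Until very recently none of these elements was known to be non-zero. Matsusaka \cite{Mat} introduced a determinant method and proved that one of $Z_\A(3)$ and $Z_\A(5)$ is non-zero. Bachmann \cite{Bac} adapted it to prove $Z_\A(3)\ne0$ and $\log_\A(2)\neq0$; by \cite{MaSe}, the latter implies that $\log_\A(2)$ is irrational. Nishibuchi \cite{Nis} treated the Fibonacci quotient, and Ogarko \cite{Oga} showed that more than a third of the primes are non-Wieferich; see also \cite{Tum}. These works concern a few constants of small weight and level, each of which needs its own numerical inequality.

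Our aim is to treat whole families, in all weights. In Section~\ref{sec:def} we define elements $Z_\A(k;\alpha)$ for $k\ge1$ and $\alpha\in\Q$, corresponding to $\sum_{n\geq 1}(n+\alpha)^{-k}$. For $k=1$ we obtain an analogue $\gamma_\A(\alpha)$ of $\gamma(\alpha)$, with $\gamma_\A(0)=\gaW$. We prove the following, unconditionally.
\begin{itemize}
\item \emph{For every $k\ge1$, the element $Z_\A(k;\alpha)$ is irrational for all but finitely many $\alpha\in\Q/\Z$} (Theorem~\ref{thm:finite}). In particular, this holds for the finite Euler constants $\gamma_\A(\alpha)$.
\item \emph{The difference $\gamma_\A(\alpha)-\gaW$ is irrational for every $\alpha\in\Q\setminus\Z$} (Theorem~\ref{thm:one}). The case $\alpha=-1/2$ is the irrationality of $\log_\A(2)$.
\item \emph{If $\delta\in\Q$ has a large denominator, the $2^w$ multiple harmonic sums of weight at most $w$, truncated at the residue of $\delta$, are linearly independent in $\A$} (Theorem~\ref{thm:indep}). At a quadratic irrational integer $\delta$, the restriction on the weight disappears (Theorem~\ref{thm:quad}).
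\end{itemize}
We do not prove that $\gaW\ne0$. As in the real case, the point $\alpha=0$ could be an exception.

The proofs exploit the fact that a fraction of denominator $q$ often has a small residue. The primes at which this residue is less than $N$ have product at least about $q^N$. At each of them, $Z_\A(k;0)-Z_\A(k;\alpha)$ is a harmonic sum of length less than $N$. Rational approximations of degree $D<N$ to these sums turn a hypothetical relation into a non-zero rational number that is divisible by most of these primes, while its denominator is only about $q^D$. For large $q$ this is impossible. In weight one, a determinant reaches every $q\ge2$.

\section{Shifted analogues, Wilson and Hurwitz}\label{sec:def}

The letters $p$ and $\ell$ denote primes. For a $p$-integral rational number $x$, let $\res{x}_p\in\{0,\dots,p-1\}$ be its residue. We write $H_n=\sum_{m=1}^n1/m$, and $B_n(x)$ for the Bernoulli polynomials.

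\begin{definition}
For $\alpha\in\Q$ and $p$ not dividing its denominator, put
\[
W_p(\alpha)\coloneqq\frac1p\Biggl(1+\prod_{\substack{1\le j\le p\\ p\,\nmid\,\alpha+j}}(\alpha+j)\Biggr),
\]
which is $p$-integral by Wilson's theorem. Set $Z_p(1;\alpha)\coloneqq W_p(\alpha)$ and $Z_p(k;\alpha)\coloneqq B_{p-k}(\alpha+1)/k$ for $2\le k<p$. We define
\[
Z_\A(k;\alpha)\coloneqq(Z_p(k;\alpha)\bmod p)_p,\qquad \gamma_\A(\alpha)\coloneqq Z_\A(1;\alpha).
\]
\end{definition}

Thus $\gamma_\A(0)=\gaW$, and $Z_\A(k;0)=Z_\A(k)$ for $k\geq2$. The following congruence is the difference equation of the Hurwitz zeta function, and it is the only property we shall need.

\begin{proposition}\label{prop:diff}
If $p>k+1$ and $\beta,\delta\in\Q$ are $p$-integral, then
\[
Z_p(k;\beta)-Z_p(k;\beta+\delta)\equiv\sum_{\substack{0<m\le\res{\delta}_p\\ p\,\nmid\,\beta+m}}\frac1{(\beta+m)^k}\pmod p.
\]
\end{proposition}

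\begin{proof}
Since $\sum_{m=1}^{p-1}m^{-k}\equiv0$, the sum $\sum_{0<m\le n,\ p\nmid m}m^{-k}$ modulo $p$ is periodic in $n$ with period $p$. So it suffices to treat $\beta=0$. Write $\delta=u+pt$ with $u=\res{\delta}_p$.

For $k=1$, the factors in $W_p(\delta)$ are $m+pt$ for $u<m<p$ and $m+p(t+1)$ for $1\le m\le u$. Their product is congruent to
\[
(p-1)!\,(1+ptH_{p-1}+pH_u)\equiv(p-1)!-pH_u\pmod{p^2},
\]
whence $W_p(\delta)\equiv W_p-H_u$. For $k\ge2$, the coefficients of $B_{p-k}(x)$ are $p$-integral, and $B_{p-k}(u+1)-B_{p-k}(1)=(p-k)\sum_{m=1}^um^{p-k-1}$.
\end{proof}

In particular, the class of $Z_\A(k;\alpha)$ modulo $\Q$ depends only on $\alpha$ modulo $\Z$.

\begin{remark}\label{rem:examples}
The classical congruences for $H_{\lfloor p/2\rfloor}$ and $H_{\lfloor p/3\rfloor}$ (see \cite{Leh}) give
\[
\gamma_\A(-\tfrac12)=\gaW+2\log_\A(2),\qquad\gamma_\A(-\tfrac13)=\gaW+\tfrac32\log_\A(3).
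\]
Hence the Mascheroni analogue $\gamma_\A^{\mathrm M}$ of \cite{KMS} equals $\gamma_\A(-\frac12)-1$, and the Gregory value $G_\A(2)$ of that paper equals $2\gamma_\A(-\frac12)-2\gamma_\A(-\frac13)$.
\end{remark}

\section{An interlude, Gauss and Dirichlet}

For a set $S$ of primes, put $\vartheta_S(x)\coloneqq\sum_{p\in S,\,p\le x}\log p$. We say that $S$ is a \emph{positive proportion} of the primes if $\liminf_{x\to\infty}\vartheta_S(x)/x>0$. Such a set has positive lower density among the primes.

For $q\ge1$, put
\[
F_q\coloneqq\{j/q: 1\le j\le q,\ \gcd(j,q)=1\},\qquad
\Lambda_q\coloneqq\log q+\sum_{\ell\mid q}\frac{\log\ell}{\ell-1}.
\]
We write $\E$ for the average over $\theta\in F_q$. For $q\geq2$ we have $\E[\theta]=\frac12$.

\begin{lemma}\label{lem:primes}
\begin{enumerate}[$1)$]
\item We have $\E[-\psi(\theta)-\gamma]=\Lambda_q$ and $\Lambda_q\le\E[1/\theta]\le\Lambda_q+1$.
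\item Let $\alpha$ have denominator $q\ge2$. For large $p$ we have $\res{\alpha}_p=\alpha+\theta_p(\alpha)\,p$ with $\theta_p(\alpha)\in F_q$, and $p\bmod q\mapsto\theta_p(\alpha)$ is a bijection from $(\Z/q\Z)^\times$ to $F_q$.
\item For such $\alpha$ we have $\sum_{p:\,\res{\alpha}_p<x}\log p=x\,\E[1/\theta]+o(x)$ as $x\to\infty$.
\item If $g\in\C(s)$, then $g(s+1)-g(s)$ cannot have exactly one pole in $\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) The equality is the M\"obius inversion of Gauss's formula $\sum_{j=1}^n(\psi(j/n)+\gamma)=-n\log n$. For the inequalities, use $1/\theta=\psi(1+\theta)-\psi(\theta)$ and $0\le\psi(1+\theta)+\gamma\le1$.

2) If $\alpha=a/q$, take $\theta_p(\alpha)=j/q$, where $0<j<q$ and $a+jp\equiv0\pmod q$.

3) For large $p$ the condition reads $p<(x-\alpha)/\theta_p(\alpha)$. Apply the prime number theorem for arithmetic progressions to each class modulo $q$.

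4) If $g$ has a pole in a class modulo $\Z$, let $z$ and $z'$ be its leftmost and rightmost poles in that class. Then $z-1$ and $z'$ are distinct poles of the difference.
\end{proof}

\section{Weight one, Cauchy}

\begin{theorem}\label{thm:one}
Let $\alpha,\beta\in\Q$ have coprime denominators, not both equal to $1$. Then $\gamma_\A(\alpha)-\gamma_\A(\beta)$ is irrational. More precisely, for every $c\in\Q$ we have
\[
H_{\res{\alpha}_p}-H_{\res{\beta}_p}\not\equiv c\pmod p
\]
for a positive proportion of the primes.
\end{theorem}

For example, at most one of
\[
\gaW,\quad\gamma_\A(\tfrac12),\quad\gamma_\A(\tfrac13),\quad\gamma_\A(\tfrac15),\quad\gamma_\A(\tfrac17),\quad\gamma_\A(\tfrac1{11}),\quad\dots
\]
is rational. By Remark~\ref{rem:examples}, we also obtain $G_\A(2)\ne0$, which was proved in \cite{KMS} under the ABC-conjecture.

The overall plan, to apply the product formula to a large determinant, is that of \cite{Mat,Bac}. Bachmann's matrix also consists of divided differences of harmonic sums. The constant $\log4$ below occurs in \cite{Mat}, and a gain at the prime $2$ like that in part 3) below is used in \cite{Oga}. In those papers the hypothesis bounds a rank modulo $p$. Here it cancels the poles on an antidiagonal, and this is what allows estimates uniform in $\alpha$ and $\beta$.

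Let $q$ and $q'$ be the denominators of $\alpha$ and $\beta$. After exchanging $\alpha$ and $\beta$, shifting them by integers and changing $c$ accordingly, we may assume that $q\ge2$, $-2<\alpha<-1$ and $0\le\beta<1$. Let $S$ be the set of primes at which the congruence $H_{\res{\alpha}_p}-H_{\res{\beta}_p}\equiv c$ fails or is undefined. Put $\kappa\coloneqq\beta-\alpha$ and
\[
x_a\coloneqq\sum_{i=1}^a\frac1{\beta+i},\qquad y_b\coloneqq c-\sum_{i=0}^{b-1}\frac1{\alpha-i}.
\]
For large $N$, consider the matrix
\[
L=(L_{ab}),\qquad L_{ab}\coloneqq\frac{x_a-y_b}{a+b+\kappa}\qquad(0\le a\le N,\ 0\le b<N).
\]
Choose $C_0\geq2$ so that the numerators of all the numbers $\beta+i$, $\alpha-i$, $a+b+\kappa$ occurring here are at most $C_0N$ in absolute value. In this section, constants may depend on $\alpha,\beta,c$, and $\E$ is the average over $(\theta,\theta')\in F_q\times F_{q'}$. We write $z_+=\max(z,0)$, $\tau(z)\coloneqq(\min(z,2-z))_+$ and
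\[
J(\sigma)\coloneqq\int_1^\infty\tau(\sigma x)\,dx=
\begin{cases}1/\sigma-\sigma/2&\text{if }0<\sigma\le1,\\ (2-\sigma)^2/(2\sigma)&\text{if }1\le\sigma\le2,\\ 0&\text{if }\sigma\ge2.\end{cases}
\]

\begin{lemma}\label{lem:det}
\begin{enumerate}[$1)$]
\item The matrix $L$ has a non-zero minor $\Delta$ of order $N$.
\item We have $\log|\Delta|\le-N^2\log4+O(N\log N)$.
\item We have $\sum_{\ell\mid qq'}v_\ell(\Delta)\log\ell\ge\frac34(\Lambda_q+\Lambda_{q'})N^2-O(N\log N)$.
\item We have $\sum_{p\nmid qq'}v_p(\Delta)\log p\ge-(2+\E[K]+o(1))N^2-N\vartheta_S(C_0N)$, where
\[
K\coloneqq\frac{(1-\theta)^2}{2\theta}+\frac{(1-\theta')^2}{2\theta'}+J(\theta+\theta')+J(\theta+\theta'+1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
1) Suppose that $\sum_b\lambda_bL_{ab}=0$ for all $a$, with $\lambda\ne0$. Put $t_b=\alpha-b$ and
\[
P(s)=\sum_b\lambda_b\prod_{b'\ne b}(s-t_{b'}),\qquad Q(s)=\sum_b\lambda_by_b\prod_{b'\ne b}(s-t_{b'}).
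\]
These polynomials have degree less than $N$, and $P\ne0$. They satisfy $Q(t_b)=y_bP(t_b)$ and $Q(\beta+a)=x_aP(\beta+a)$. As $x_a-x_{a-1}=1/(\beta+a)$ and $y_b-y_{b+1}=1/t_b$, the polynomial
\[
s\bigl(Q(s)P(s-1)-Q(s-1)P(s)\bigr)-P(s)P(s-1)
\]
vanishes at the $2N-1$ distinct points $\beta+1,\dots,\beta+N,t_0,\dots,t_{N-2}$. Its degree is at most $2N-2$, because the terms of degree $2N-2$ in the parentheses cancel. So it is zero, and $g=Q/P$ satisfies $g(s)-g(s-1)=1/s$. This contradicts Lemma~\ref{lem:primes}, 4).

2) With $X_a=a+\beta+1\ge1$ and $Y_b=b-\alpha>1$, we have
\[
L_{ab}=\frac{\psi(X_a)-\psi(Y_b)+C}{X_a+Y_b-1}
\]
for a real constant $C$. Put $z=\frac12+it$ and $e_X(t)=1/(X-z)$, and work in $L^2(\mathbb R,dt/2\pi)$. Moving the line of integration to the right, we find for $X,Y\geq1$
\[
(e_X,e_Y)=\frac1{X+Y-1},\qquad(\psi(z)e_X,e_Y)=\frac{\psi(X)}{X+Y-1}.
\]
By symmetry, $(\psi(1-z)e_X,e_Y)=\psi(Y)/(X+Y-1)$. Since $\psi(z)-\psi(1-z)=i\pi\tanh\pi t$, it follows that
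\[
L_{ab}=\bigl((C+i\pi\tanh\pi t)\,e_{X_a},\,e_{Y_b}\bigr).
\]
The multiplier is bounded by $|C|+\pi$. Orthonormalizing both families gives
\[
|\Delta|\le(|C|+\pi)^N(\Gamma_X\Gamma_Y)^{1/2},
\]
where $\Gamma_X$ and $\Gamma_Y$ are the Gram determinants of the $N$ vectors $e_{X_a}$ and the $N$ vectors $e_{Y_b}$ involved. By Cauchy's determinant formula,
\[
\Gamma_X=\prod_a\frac1{2X_a-1}\prod_{a<a'}\Bigl(\frac{a'-a}{X_a+X_{a'}-1}\Bigr)^2\le\prod_{a<a'}\Bigl(\frac{a'-a}{a+a'+1}\Bigr)^2.
\]
Over all of $\{0,\dots,N\}$, the last product is $\prod_a(2a+1)$ times the Hilbert determinant of order $N+1$, hence is $\exp(-N^2\log4+O(N\log N))$. Omitting one index changes its logarithm by $O(N\log N)$. The same bound holds for $\Gamma_Y$.

3) Let $\ell\mid q$, $e=v_\ell(q)$ and $\mu=e+1/(\ell-1)$. It suffices to prove $v_\ell(\Delta)\ge\frac34\mu N^2-O(N\log N)$, together with the analogous bound for $\ell\mid q'$. For integers $n\ge0$, Newton's formula gives
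\[
\frac1{n+z}=\sum_{j\geq0}\binom njd_j(z),\qquad d_j(z)=\frac{(-1)^jj!}{z(z+1)\cdots(z+j)}.
\]
If $v_\ell(z)=-e$ and $j\le2N$, then $v_\ell(d_j(z))=(j+1)e+v_\ell(j!)\ge\mu j-O(\log N)$. This applies to $z=-\alpha$ and, as $\ell\nmid q'$, to $z=\kappa$. Now
\[
\frac1{a+b+\kappa}=\sum_{i,j}d_{i+j}(\kappa)\binom ai\binom bj,\qquad y_b=c+\sum_{m\ge1}d_{m-1}(-\alpha)\binom bm,
\]
and $\binom bj\binom bm$ is an integral combination of the $\binom b{j'}$ with $j'\le j+m$. Therefore
\[
L_{ab}=\sum_{i\le N}\sum_{j<N}\Bigl(x_a\binom ai\xi_{ij}-\binom ai\eta_{ij}\Bigr)\binom bj,
\]
where $\xi_{ij}$ and $\eta_{ij}$ have valuation at least $\mu(i+j)-O(\log N)$. Also $v_\ell(x_a)\ge-O(\log N)$.

This writes $L$ as a product of three matrices, the middle one consisting of $(\xi_{ij})$ placed above $(\eta_{ij})$. In a minor of order $N$ of the middle matrix, each $j$ occurs at most once and each $i$ at most twice. The sum of the $j$ is thus at least $N^2/2-O(N)$, and that of the $i$ at least $N^2/4-O(N)$. The Cauchy--Binet formula gives the required bound. For $\ell\mid q'$, exchange the roles of rows and columns, using $x_a=\sum_{m\ge1}d_{m-1}(\beta+1)\binom am$.

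4) For every $p\nmid qq'$ we have
\[
v_p(L_{ab})\ge-2\Bigl\lfloor\frac{\log(C_0N)}{\log p}\Bigr\rfloor-(-v_p(c))_+.
\]
By the prime number theorem, the primes $p\le N+1$ therefore contribute at least $-(2+o(1))N^2$. For large $N$, those with $p>C_0N$ contribute a non-negative amount.

Let $N+1<p\le C_0N$, so that $p^2>C_0N$. Put $u=\res{\alpha}_p$ and $u'=p-\res{\beta}_p$. Then $x_a$ is $p$-integral for $a<u'$, and $y_b$ is $p$-integral for $b\le u$. Otherwise their valuations are at least $-1$. The number $a+b+\kappa$ is a $p$-adic unit unless
\[
a+b\in\{u+u'-p,\ u+u',\ u+u'+p\},
\]
in which case its valuation is $1$. Suppose that $a+b=u+u'-p$. Then $a<u'$, $b\le u$ and $\res{\beta}_p+a=u-b$, so that
\[
x_a-y_b\equiv\bigl(H_{u-b}-H_{\res{\beta}_p}\bigr)-\bigl(c-H_u+H_{u-b}\bigr)=H_{\res{\alpha}_p}-H_{\res{\beta}_p}-c\pmod p.
\]
For $p\notin S$, the entry $L_{ab}$ is then $p$-integral. Writing $[\,\cdot\,]$ for the indicator of a condition, we have in all cases
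\[
-v_p(L_{ab})\le[a\ge u']+[b>u]+[a+b=u+u']+[a+b=u+u'+p]+[p\in S].
\]
At most $N\tau(n/N)+1$ entries of $L$ satisfy $a+b=n$. Moreover, $u=\theta p+O(1)$ and $u'=\theta'p+O(1)$, where $\theta=\theta_p(\alpha)$, and where $\theta'=\theta_p(-\beta)$ if $q'\ge2$ and $\theta'=1$ if $\beta=0$. Expanding the determinant, we obtain with $x=p/N$ and $\sigma=\theta+\theta'$
\[
-v_p(\Delta)\le N\Bigl((1-\theta x)_++(1-\theta'x)_++\tau(\sigma x)+\tau((\sigma+1)x)+[p\in S]\Bigr)+O(1).
\]
The integral of the first four terms over $x\ge1$ is $K$. By Lemma~\ref{lem:primes}, 2), the reduced classes of $p$ modulo $qq'$ correspond bijectively to the pairs $(\theta,\theta')\in F_q\times F_{q'}$. The prime number theorem for these classes completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:one}$]
Since $\log|\Delta|=\sum_pv_p(\Delta)\log p$, the lemma gives
\[
\frac{\vartheta_S(C_0N)}N\ge\mathcal M+o(1),\qquad\mathcal M\coloneqq\log4-2+\tfrac34(\Lambda_q+\Lambda_{q'})-\E[K].
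\]
It remains to show that $\mathcal M>0$. Put
\[
h(\theta)\coloneqq1-\frac\theta2-\frac34\bigl(\psi(1+\theta)+\gamma\bigr).
\]
This function is convex, and $h(\frac12)=\frac32\log2-\frac34$. We have
\[
-\frac34\bigl(\psi(\theta)+\gamma\bigr)-\frac{(1-\theta)^2}{2\theta}=\frac1{4\theta}+h(\theta),
\]
which vanishes at $\theta=1$. With $\sigma=\theta+\theta'$, Lemma~\ref{lem:primes}, 1) now gives
\[
\mathcal M=\log4-2+\E\Bigl[h(\theta)+h(\theta')+\frac1{4\theta}+\frac1{4\theta'}-J(\sigma)-J(\sigma+1)\Bigr].
\]

If $q'=1$, then $\theta'=1$ and the expression in brackets is
\[
h(\theta)+\frac1{4\theta}-\frac{(1-\theta)^2}{2(1+\theta)}.
\]
The sum of the last two terms has second derivative $1/(2\theta^3)-4/(1+\theta)^3$, which is non-negative on $(0,1]$. By Jensen's inequality,
\[
\mathcal M\ge\log4-2+h(\tfrac12)+\tfrac5{12}=\tfrac72\log2-\tfrac73>0.09.
\]

If $q'\ge2$, we use $\frac1{4\theta}+\frac1{4\theta'}\ge\frac1\sigma$. For $\sigma\le1$ we have
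\[
\frac1\sigma-J(\sigma)-J(\sigma+1)=\frac\sigma2-\frac{(1-\sigma)^2}{2(1+\sigma)}\ge\sigma-\frac12,
\]
and for $1\le\sigma\le2$ the left-hand side is $(2-(2-\sigma)^2)/(2\sigma)\ge\frac12$. In both cases it is at least $\frac12-(1-\sigma)_+\ge\frac12-(1-\theta)(1-\theta')$, whose average is $\frac14$. Hence
\[
\mathcal M\ge\log4-2+2h(\tfrac12)+\tfrac14=5\log2-\tfrac{13}4>0.2.
\]
Thus $S$ is a positive proportion of the primes. The irrationality follows by Proposition~\ref{prop:diff}.
\end{proof}

\section{All weights, Pad\'e}

An \emph{index} is a tuple $\bk=(k_1,\dots,k_r)$ of positive integers, of depth $r\ge0$ and weight $k_1+\dots+k_r$. There are $2^w$ indices of weight at most $w$, counting the empty index $\varnothing$.

\begin{definition}
For a rational number $\beta\ge0$ and an integer $n\ge0$, put $H_\varnothing(n;\beta)\coloneqq1$ and
\[
H_\bk(n;\beta)\coloneqq\sum_{0<m_1<\dots<m_r\le n}\frac1{(\beta+m_1)^{k_1}\cdots(\beta+m_r)^{k_r}}.
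\]
For $\delta\in\Q$, let $\zeta_\A(\bk;\beta,\delta)\in\A$ be the element whose $p$-component is this sum for $n=\res{\delta}_p$, with the terms in which $p$ divides some $\beta+m_i$ omitted.
\end{definition}

The choice $(\beta,\delta)=(0,-1)$ gives the finite multiple zeta values, which satisfy many linear relations. At a point of large denominator, no relation of small weight survives.

\begin{theorem}\label{thm:indep}
Let $w\ge1$ and let $\beta\ge0$ be rational. There is an effectively computable $q_0=q_0(w,\beta)$ such that, for every $\delta\in\Q$ of denominator at least $q_0$, the $2^w$ elements $\zeta_\A(\bk;\beta,\delta)$ of weight at most $w$ are linearly independent over $\Q$. Every non-trivial linear combination of them has a non-zero component at a positive proportion of the primes.
\end{theorem}

We first deduce the main result on finite Hurwitz zeta values.

\begin{theorem}\label{thm:finite}
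Let $k,d\ge1$. For all but finitely many $\alpha\in\Q/\Z$, the element $Z_\A(k;\alpha)$ is not a root of any non-zero polynomial over $\Q$ of degree at most $d$. In particular, $\gamma_\A(\alpha)$ is irrational for all but finitely many $\alpha\in\Q/\Z$.
\end{theorem}

\begin{proof}
Suppose that there is an exception, and fix one, $\beta\in[0,1)$. Let $\alpha$ be any exception. By Proposition~\ref{prop:diff},
\[
\xi\coloneqq Z_\A(k;\beta)-Z_\A(k;\alpha)=\zeta_\A((k);\beta,\alpha-\beta).
\]
This element lies in a $\Q$-algebra of dimension at most $d^2$, so $1,\xi,\dots,\xi^{d^2}$ are linearly dependent. Multiplying out the sums expresses $\xi^j$ as a non-trivial combination of the $\zeta_\A(\bk;\beta,\alpha-\beta)$ of weight exactly $jk$. We thus obtain a non-trivial linear relation in weight at most $kd^2$. Hence the denominator of $\alpha-\beta$ is less than $q_0(kd^2,\beta)$.
\end{proof}

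To prove Theorem~\ref{thm:indep}, we carry over to difference equations the simultaneous Pad\'e approximations and the determinant argument that D.~V. and G.~V.~Chudnovsky \cite{Chu} used for $G$-functions. Large denominators also help in the irrationality proofs for $p$-adic Hurwitz zeta values \cite{Beu,KP}. There the gain comes from a prime dividing the denominator, whereas here it comes from the primes dividing the numerators of $\delta-n$.

Put $\rho=2^w$. Vectors will have coordinates labelled by the indices of weight at most $w$. Let $Y(n)$ be the column $(H_\bk(n;\beta))_\bk$. Then $Y(n)=A(n)Y(n-1)$ for $n\ge1$, where $A(s)$ is the unipotent matrix defined by
\[
(A(s)v)_\varnothing=v_\varnothing,\qquad(A(s)v)_{(\bk,j)}=v_{(\bk,j)}+(s+\beta)^{-j}v_\bk.
\]
For $P\in\Q(s)^\rho$, put $(TP)(s)\coloneqq A(s)P(s-1)$, so that
\begin{equation}\label{eq:T}
(T^bP)(s)=A(s)A(s-1)\cdots A(s-b+1)P(s-b).
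\end{equation}
For large $N$, set
\[
\varepsilon\coloneqq\frac1{2\rho(4w+3)},\qquad D\coloneqq\Bigl\lfloor\frac{\rho-1+\varepsilon}\rho N\Bigr\rfloor,\qquad M\coloneqq\lfloor2\varepsilon N\rfloor.
\]
These choices give
\begin{equation}\label{eq:room}
N-D-(2w+1)M\ge\frac N{2\rho}.
\end{equation}
The constants $C_1,C_2,C_3$ below are effectively computable and depend only on $w$ and $\beta$.

\begin{lemma}\label{lem:pade}
For large $N$ there is a vector $P(s)=\sum_{j=0}^D\mathbf p_j\binom sj$, where the $\mathbf p_j\in\Z^\rho$ have coordinates at most $e^{C_1N}$ in absolute value, with the following properties.
\begin{enumerate}[$1)$]
\item We have $P_\varnothing\ne0$, and $(T^bP)(n)=P_\varnothing(n-b)Y(n)$ for integers $0\le b\le n<N$.
\item The determinant $\Omega\coloneqq\det(P,TP,\dots,T^{\rho-1}P)\in\Q(s)$ is non-zero.
\item Let $\delta\in\C$ be such that $\delta,\delta+\beta\notin\Z$, and let $\bc\neq0$ be a row vector. Then
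\[
R_b\coloneqq\bc\,(T^bP)(\delta)
\]
is non-zero for some $0\le b\le M$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) We impose $P_\bk(n)=H_\bk(n;\beta)P_\varnothing(n)$ for $\bk\ne\varnothing$ and $0\le n<N$. These are $(\rho-1)N$ linear equations in $\rho(D+1)>(\rho-1+\varepsilon)N$ unknowns. Multiply them by the $w$th power of the least common multiple of the numerators of $\beta+1,\dots,\beta+N$. The coefficients become integers of size $e^{O(N)}$, with a constant depending only on $w$ and $\beta$. Siegel's lemma provides a non-zero integral solution of the stated size. If $P_\varnothing$ were zero, each $P_\bk$ would have $N>D$ zeros and would vanish too. The formula for $(T^bP)(n)$ follows from \eqref{eq:T} and the recurrence for $Y$.

2) Suppose that $\Omega=0$. Then some $T^jP$ with $j<\rho$ is a combination of the preceding ones, so the $\Q(s)$-span $V$ of all the $T^jP$ is a proper subspace, stable under $T$. The space $V^\perp$ of rows annihilating $V$ is non-zero, and is stable under $\lambda\mapsto\lambda^*(s)\coloneqq\lambda(s+1)A(s+1)$. Explicitly,
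\[
\lambda^*_\bk(s)=\lambda_\bk(s+1)+\sum_{j\geq 1}\frac{\lambda_{(\bk,j)}(s+1)}{(s+1+\beta)^j},
\]
where coordinates of weight greater than $w$ are read as zero.

Choose $0\ne\lambda\in V^\perp$ so that the largest depth $r$ of a non-zero coordinate is minimal and, subject to this, the number of non-zero coordinates of depth $r$ is minimal. Scale $\lambda$ so that one of these coordinates equals $1$. By minimality, $\lambda^*-\lambda=0$. The coordinates of depth $r$ are therefore periodic, hence constant. If $r\ge1$, write the index of the chosen coordinate as $(\bk,j_0)$. Then
\[
\lambda_\bk(s+1)-\lambda_\bk(s)=-\sum_j\frac{\lambda_{(\bk,j)}}{(s+1+\beta)^j}
\]
has exactly one pole, contrary to Lemma~\ref{lem:primes}, 4). So $r=0$. But then $\lambda P=0$ says that $P_\varnothing=0$, a contradiction.

3) The function $\Omega$ is $O(s^{\rho D})$ at infinity. Its poles lie among the points $i-\beta$ with $0\le i\le\rho-2$, and their orders are bounded independently of $N$. Thus $\Omega$ has at most $\rho D+O(1)\le(\rho-1+\varepsilon)N+O(1)$ zeros, counted with multiplicity.

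At an integer $n$ with $\rho\le n<N$, all the columns are multiples of $Y(n)$, so $\Omega$ vanishes to order at least $\rho-1$. Since $\det A=1$, we also have
\[
\Omega(s-b)=\det(T^bP,\dots,T^{b+\rho-1}P)(s).
\]
If $R_0=\dots=R_M=0$, it follows that $\Omega(\delta-b)=0$ for $0\le b\le M-\rho+1$. This gives at least $(\rho-1+2\varepsilon)N-O(1)$ zeros in all, which is too many.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:indep}$]
Let $q'$ be the denominator of $\beta$, and let $\delta$ have denominator $q>q'$. Then $\delta,\delta+\beta\notin\Z$. Let $0\neq\bc=(c_\bk)\in\Z^\rho$, and let $S$ be the set of primes at which $\sum_\bk c_\bk\zeta_\A(\bk;\beta,\delta)$ has a non-zero or undefined component. For large $N$, choose $b\le M$ with $R_b\ne0$. We estimate the numerator of $R_b$ from both sides. The terms $o(N)$ may depend on $\delta$ and $\bc$.

For $j\le D$, the number $\binom{\delta-b}j$ has absolute value at most $4^N$. It is integral at the primes not dividing $q$, and for $\ell\mid q$ its valuation is at least $-D(v_\ell(q)+1/(\ell-1))$. So these numbers have a common denominator at most $e^{D\Lambda_q}$.

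Each entry of $A(\delta)\cdots A(\delta-b+1)$ is a sum of at most $M^w$ products of at most $w$ factors $1/(\delta+\beta-j)$, with $0\le j<M$. These entries are $e^{o(N)}$, and have the common denominator $Q^w$, where $Q$ is the least common multiple of the numerators of these $\delta+\beta-j$. Higher prime powers contribute $o(N)$ to $\log Q$. As the denominator of $\delta+\beta$ divides $qq'$, Lemma~\ref{lem:primes} gives
\[
\log Q\le M(\Lambda_q+\Lambda_{q'}+1)+o(N).
\]
By \eqref{eq:T}, the logarithm of the absolute value of the numerator of $R_b$ is therefore at most
\begin{equation}\label{eq:upper}
(D+wM)\Lambda_q+C_2N+o(N).
\end{equation}

Now let $p>q'(\beta+1)N$, and suppose that $n=\res{\delta}_p$ satisfies $M\le n<N$. The numbers $\beta+1,\dots,\beta+N$ and $D!$ are $p$-adic units. We may thus reduce \eqref{eq:T} modulo $p$, and Lemma~\ref{lem:pade}, 1) gives
\begin{equation}\label{eq:cong}
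R_b\equiv\bc\,(T^bP)(n)=P_\varnothing(n-b)\,\bc\,Y(n)\pmod p.
\end{equation}
Here $\bc\,Y(n)$ is the $p$-component of our linear combination, since no term is omitted. So $p$ divides the numerator of $R_b$ unless $p\in S$. All these primes are at most $2qN$. By Lemma~\ref{lem:primes}, those outside $S$ satisfy
\begin{equation}\label{eq:lower}
\sum\log p\ge(N-M)\Lambda_q-q'(\beta+1)N-\vartheta_S(2qN)+o(N).
\end{equation}
Comparing \eqref{eq:upper} with \eqref{eq:lower}, and using \eqref{eq:room} and $\Lambda_q\ge\log q$, we find
\[
\vartheta_S(2qN)\ge\Bigl(\frac{\log q}{2\rho}-C_3+o(1)\Bigr)N.
\]
Hence $S$ is a positive proportion of the primes as soon as $q>q'$ and $\log q>2\rho C_3$.
\end{proof}

\begin{remark}
For even $k$ we have $Z_\A(k;0)=Z_\A(k;-\frac12)=0$, so exceptions do occur in Theorem~\ref{thm:finite}. In this case we may take $\beta=0$ in its proof, and the exceptions have effectively bounded denominators. For odd $k$ our bound depends on a hypothetical first exception, and is ineffective.
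\end{remark}

\section{One more variation, quadratic points}

An irrational $\delta$ behaves like a fraction of infinite denominator. Let $\delta$ be an algebraic integer of degree two, and let $\fp$ run over the prime ideals of degree one of $\Q(\delta)$. Write $p$ for the norm of $\fp$ and $\res{\delta}_\fp\in\{0,\dots,p-1\}$ for the residue of $\delta$. In the $\Q$-algebra $\prod_\fp(\Z/p\Z)\big/\bigoplus_\fp(\Z/p\Z)$, put
\[
\zeta(\bk;\delta)\coloneqq\bigl(H_\bk(\res{\delta}_\fp;0)\bmod p\bigr)_\fp.
\]

\begin{theorem}\label{thm:quad}
The elements $\zeta(\bk;\delta)$, for all indices $\bk$, are linearly independent over $\Q$. In particular, those of depth one are algebraically independent.
\end{theorem}

\begin{proof}
Suppose that $0\ne\bc\in\Z^\rho$ gives a relation in weight at most $w$. Apply Lemma~\ref{lem:pade} with $\beta=0$, and choose $b\le M$ with $R_b\ne0$. Then
\[
\omega\coloneqq D!\,R_b\prod_{j=0}^{M-1}(\delta-j)^w
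\]
is a non-zero algebraic integer. Both conjugates of $R_b$ are at most $e^{O(N)}$ in absolute value, so
\[
\log|\mathrm{Norm}(\omega)|\le2(D+wM)\log N+O(N).
\]
We exhibit two kinds of divisors of $\omega$, using Mertens's estimate
\[
\sum_{p\le x,\ p\text{ split}}\frac{\log p}{p}=\frac12\log x+O(1).
\]

First, if $p$ splits, then $P(\delta-b)$ is integral at both primes above $p$. So $p^{v_p(D!)}$ divides $\omega$. These factors contribute $D\log N+O(N)$ to the logarithm of the norm.

Second, let $f$ be the minimal polynomial of $\delta$. We have
\[
\sum_{M\le n<N}\log|f(n)|=2(N-M)\log N+O(N).
\]
If $p$ does not divide the discriminant, $f$ has two roots modulo each power of $p$ when $p$ splits, and none otherwise. For the remaining $p$, the number of roots is bounded. The primes $p\le2N$ therefore account for $(N-M)\log N+O(N)$ of this sum. A prime $p>2N$ dividing $f(n)$ does so only once, and $\fp=(p,\delta-n)$ is a prime ideal of degree one with $\res{\delta}_\fp=n$. Distinct pairs $(p,n)$ give distinct ideals. The congruence \eqref{eq:cong} holds modulo $\fp$ for the same reason as before, so for large $N$ all these ideals divide $\omega$. They contribute $(N-M)\log N+O(N)$.

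We conclude that $D+N-M\le2(D+wM)+O(N/\log N)$, contrary to \eqref{eq:room}.

Multiple harmonic sums multiply as the monomial quasi-symmetric functions do. We have thus embedded the algebra of these functions. The indices of depth one correspond to the power sums, which are algebraically independent.
\end{proof}

\begin{remark}
Our arguments compare two points, and cannot exclude a single exceptional one. They leave open whether there are infinitely many non-Wilson primes. By Theorem~\ref{thm:one}, however, if $\gaW$ is rational, then $\gamma_\A(\alpha)$ is irrational for every $\alpha\in\Q\setminus\Z$. We expect that there is no exception at all in weight one.
\end{remark}

\end{document}
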